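\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand\bA{{\mathbb A}}
\newcommand\bG{{\mathbb G}}
\newcommand\bP{{\mathbb P}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cI{{\mathcal I}}
\newcommand\cK{{\mathcal K}}
\newcommand\cO{{\mathcal O}}
\newcommand\cR{{\mathcal R}}
\newcommand\fq{{\mathfrak q}}
\newcommand\aff{{\rm aff}}
\newcommand\ant{{\rm ant}}
\newcommand\pr{{\rm pr}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

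\title{On the Structure of Connected Algebraic Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Chevalley's structure theorem from irreducible algebraic monoids
to all connected algebraic semigroups. In particular, every connected
algebraic semigroup with a zero is linear up to a nil-isomorphism. The
main tool is a factorization theorem for long products over valuation
rings.
\end{abstract}

\tableofcontents

\section{Introduction}

An algebraic semigroup is a variety $S$ with an associative morphism
$S\times S\to S$. When $S$ is a connected group, Chevalley's theorem
presents it as an extension of an abelian variety by a linear group.
Linear semigroups have a rich theory, due mainly to Putcha and Renner
(see \cite{Putcha}), so one would like a similar reduction to the linear
case for all connected semigroups.

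Such a reduction is available for irreducible monoids. Rittatore showed
that such a monoid is affine when its unit group is affine
\cite{Rittatore}. Brion and Rittatore proved that a normal irreducible
monoid is induced from an affine one over an abelian variety \cite{BR}.
Brion removed the normality assumption, first in characteristic $0$
\cite{Brion08} and then in general \cite[Thm.~3, Prop.~16]{Brion}. These
results rest on the action of the dense unit group. Without a neutral
element, there are descriptions of the smallest ideal (the kernel), of
irreducible curves and of complete irreducible semigroups
\cite[Prop.~5, Thms.~5, 6]{Brion}, and results on powers and idempotents
\cite{BrionRenner, BrionII}.

In this article, we obtain a structure theorem for an arbitrary connected
algebraic semigroup $S$. No neutral element, irreducibility, regularity or
quasiprojectivity is assumed. Two new features must be taken into account.
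First, the kernel has the form $X\times G\times Y$, where $G$ is an
algebraic group and $X,Y$ are arbitrary connected varieties. Second, every
variety carries a constant semigroup law, so that one can only describe
$S$ up to nilpotent effects. Accordingly, we call a homomorphism
$\varphi:S\to L$ a \emph{nil-isomorphism} if, for some $n$, there is a
morphism $m:L^n\to S$ such that
\[
m(\varphi(x_1),\dots,\varphi(x_n))=x_1\cdots x_n,\qquad
\varphi(m(y_1,\dots,y_n))=y_1\cdots y_n .
\]
The term is borrowed from Quillen's work on nonunital rings \cite{Quillen}.
A homomorphism of monoids with this property is an isomorphism.

Our main result (Theorem \ref{thm:main}) yields a homomorphism
$\varphi:S\to L$, where $L$ is affine over the Albanese variety $A$ of $G$,
such that a long product in $S$ depends on its inner factors only through
their images in $L$. Moreover, $\varphi$ is a nil-isomorphism if and only
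if $X$ and $Y$ are affine. When $S$ is irreducible, $L$ is induced from an
affine semigroup scheme by an anti-affine group, just as for monoids. For
an irreducible $S$ with arbitrary $X$ and $Y$, we show in addition that
the multiplication $S^n\to S$ factors through a variety which is affine
over $X\times A^n\times Y$, for some $n$ (Theorem \ref{thm:irr}). Examples
show that this fails for reducible semigroups, and that $A^n$ cannot in
general be replaced with $A$.

The unit group is replaced in our arguments with a factorization theorem
(Theorem \ref{thm:fact}): over any valuation ring, a long product of
integral points can be written as $pfq$, where $f$ is a constant idempotent
and $p,q$ are again integral. For linear semigroups over a field, this
goes back to Jacob's theorem that a long product of matrices has a factor
in a subgroup (see \cite{Jacob} and \cite{Okninski}), and the use of
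Ramsey's theorem is classical in that setting. The point here is the
integrality of $p$ and $q$, which allows us to construct morphisms.

Section \ref{sec:long} is devoted to the factorization theorem, Section
\ref{sec:conn} to the structure theorem, and Section \ref{sec:irr} to
irreducible semigroups. Some questions remain open: our proofs give no
bound for $n$, and we do not treat nonreduced semigroup schemes or ground
fields that are not algebraically closed.

\bigskip

\noindent{\bf Notation and conventions.}
The ground field $k$ is algebraically closed, of any characteristic.
Varieties are reduced, separated and of finite type over $k$; they may be
reducible. Points are $k$-points unless otherwise stated. For an algebraic
semigroup $S$, we denote by $S^n$ the cartesian power, by
$\mu_n:S^n\to S$ the multiplication, and by $E(S)$ the set of idempotents.
We use the following known results.

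\begin{enumerate}
\item[(S1)] The units of an algebraic monoid form an open algebraic group,
and every element with a one-sided inverse is a unit. A monoid having a
unique idempotent is a group. There is a unique irreducible component
through $1$, and it is a submonoid \cite[Thm.~1, Props.~2, 3]{Brion}.
\item[(S2)] $S$ has a minimal idempotent $e$, that is, an idempotent such
that $G:=eSe$ is a group. Let $X:=\{x\in Se\mid ex=e\}$ and
$Y:=\{y\in eS\mid ye=e\}$. The multiplication identifies
$X\times G\times Y$ with the kernel $SeS$. For any minimal idempotent $e'$,
we have $Se'=X\times G\times\{y\}$ and $e'S=\{x\}\times G\times Y$ for some
$x,y$ \cite[Props.~4, 5, Rem.~3]{Brion}.
\item[(S3)] Let $M$ be an irreducible monoid with unit group $H$, and
$f\in E(M)$. There is a homomorphism of monoids
$\lambda:(\bA^1,\times)\to M$ with $\lambda(0)=f$. If $f$ is minimal, then
$Mf=Hf$ \cite[Cor.~4, Prop.~8]{Brion}.
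\item[(S4)] Every point of $S$ has a power in a subgroup
\cite[Thm.~1]{BrionRenner}.
\end{enumerate}

A \emph{valuation ring} $V$ is always assumed to contain $k$ and to have an
algebraically closed fraction field $K$; we allow $V=K$. Reduction is
denoted by a bar. The following facts are standard for any variety $Z$.

\begin{enumerate}
\item[(V1)] If $\fq\subset V$ is prime, then $V_\fq$ and $V/\fq$ are
valuation rings. A point of $Z(V_\fq)$ lies in $Z(V)$ if and only if its
reduction lies in $Z(V/\fq)$.
\item[(V2)] If $\gamma:\bA^1_K\to Z_K$ is a morphism and
$\gamma(0)\in Z(V)$, then $\gamma(t)\in Z(V)$ for some $t\in K^*$.
\item[(V3)] Faithfully flat morphisms of varieties are surjective on
$V$-points. If $Z$ is smooth, then its points over the residue field lift
to $V$.
\end{enumerate}

\section{Long products in algebraic semigroups}
\label{sec:long}

Throughout this section, $S$ is an arbitrary algebraic semigroup.

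\subsection{The type of an element}

For $f\in E(S)$, let $G_f$ be the unit group of $fSf$, and put
\[
U_f:=\bigcup_{c,d\in S}\{s\in S\mid fcsdf\in G_f\}.
\]
This is an open neighborhood of $f$. For any algebraically closed extension
$K$ of $k$, we have
\[
U_f(K)=\{s\in S(K)\mid f\in S(K)\,s\,S(K)\},
\]
because a nonempty open subset of $(S\times S)_K$ contains a $k$-point.
Thus $S\setminus U_f$ is a closed ideal, or empty. Also, an idempotent $f'$
in the closure of $SfS$ lies in $SfS$, since $U_{f'}$ meets $SfS$.

\begin{definition}
A point $s\in S(K)$ \emph{has type} $f$ if $s\in U_f(K)\cap S(K)fS(K)$.
A point of $S(V)$ is \emph{$f$-split} if it has type $f$ and lies in
$S(V)fS(V)$.
\end{definition}

Part (ii) of the next lemma is a variant of the local structure results of
\cite[\S 2.2]{BrionII}.

\begin{lemma}\label{lem:type}
\begin{enumerate}
\item[{\rm (i)}] If $afb\in U_f(K)$, then $f\in S(K)af$ and $f\in fbS(K)$.
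\item[{\rm (ii)}] If $s\in U_f(V)$ has type $f$, then there exist
$p\in Sf(V)$ and $q,p'\in fS(V)$ such that $s=pq$ and $p'p=f$.
\item[{\rm (iii)}] Every idempotent of $S(K)$ has type $f$ for some
$f\in E(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For suitable $c,d$, the product $(fcaf)(fbdf)$ is a unit of $fS(K)f$.
Hence so are both factors.

(ii) Choose $c,d\in S$ such that $g:=fcsdf\in G_f(V)$. Put $p:=sdf$,
$p':=g^{-1}fc$ and $q:=p's$, so that $p'p=f$. Write $s=afb$ over $K$. Then
$g^{-1}=(fbdf)^{-1}(fcaf)^{-1}$, whence $pq=afb=s$.

(iii) The given idempotent $\varepsilon$ is a generic point of an
irreducible closed subset $D$ of $E(S)$. The pairs $(f,f')\in D\times D$
such that $f\in Sf'S$ form a constructible set. This set is dense, since
its fiber at $f$ is $U_f\cap D$. So its intersection with its transpose
contains a nonempty open set. The latter contains $(f,\varepsilon)$ for some
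$f\in D$.
\end{proof}

\subsection{Homogeneous families}

Using a finite affine cover of $S$, we may speak of first-order statements
about points of $S(K)$, in the language of valued fields with constants
from $k$. For example, being $f$-split is such a statement.

\begin{definition}
A \emph{homogeneous family} consists of points $x_{ij}\in S(V)$, indexed by
the pairs of rational numbers $i<j$, such that $x_{ij}x_{jl}=x_{il}$, and
such that the truth of any first-order statement about
$(x_{i_0i_1},\dots,x_{i_{r-1}i_r})$ is independent of $i_0<\dots<i_r$.
\end{definition}

\begin{lemma}\label{lem:hom}
If $S$ is irreducible, then the members of a homogeneous family have a
common type.
\end{lemma}

\begin{proof}
We work over $K$. Let $\rk(x):=\dim\overline{xS}$; then
$\rk(xy)\le\min(\rk(x),\rk(y))$. The sets $\{\rk<r\}$ are closed and defined
over $k$, by semicontinuity of the fiber dimension of $(x,s)\mapsto(x,xs)$.
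So all $x_{ij}$ have the same rank $r$. Since $x_{il}S\subseteq x_{ij}S$ for
$j<l$, the irreducible variety $R_i:=\overline{x_{ij}S}$ is independent of
$j$.

We claim that $\rk(x_{ij}^2)=r$. Otherwise $\dim\overline{x_{ij}R_i}<r$ for
all $i<j$. Then the closed set $D_m:=\{s\mid\rk(x_{0,1/m}\,s)<r\}$ contains
$x_{1/m',2}$ for all integers $m'>m\geq 1$, but not for $m'=m$. Thus the
sets $D_1\cap\dots\cap D_m$ decrease strictly, a contradiction.

Let $x:=x_{ij}$. By the claim, $\overline{x^mS}=R_i$ for all $m$. So
$R_i=\varepsilon S$ for an idempotent $\varepsilon\in xS$, in view of (S4).
Also, $x=x_{ih}x_{hj}\in R_i$, and hence $x=\varepsilon x$. Therefore $x$
and $\varepsilon$ generate the same ideal. We conclude by Lemma
\ref{lem:type} (iii) and homogeneity.
\end{proof}

\subsection{The factorization theorem}

\begin{theorem}\label{thm:fact}
There exist an integer $n$ and a finite set $F\subseteq E(S)$ such that, for
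every valuation ring $V$ and all $x_1,\dots,x_n\in S(V)$, some factor
$x_ix_{i+1}\cdots x_j$ is $f$-split for some $f\in F$. In particular,
\begin{equation}\label{eq:fact}
x_1\cdots x_n=pq,\qquad p\in Sf(V),\quad q\in fS(V).
\end{equation}
\end{theorem}

\begin{proof}
By noetherian induction, we may assume the statement for all proper closed
subsemigroups of $S$. Suppose that it fails for $S$. We reach a
contradiction in four steps.

\medskip\noindent
{\bf Step 1:} we construct a homogeneous family with no split member.

For all $n$ and $F$, there is a sequence of length $n$, over some valuation
ring, having no $f$-split factor with $f\in F$. Consider its factors
$x_{ij}:=x_{i+1}\cdots x_j$. By Ramsey's theorem, any finitely many of the
conditions defining a homogeneous family hold on a suitable set of indices,
provided that $n$ is large. So the compactness theorem yields a valuation
ring $V$ and a homogeneous family $(x_{ij})$ in $S(V)$, no member of which
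is $f$-split for any $f\in E(S)$.

All $x_{ij}$ are generic points of the same irreducible closed subset $D$ of
$S$. Since $x_{02}=x_{01}x_{12}$, the irreducible closed sets
$\overline{\mu_m(D^m)}$ increase with $m$. They stabilize to an irreducible
closed subsemigroup containing the family. By the induction hypothesis,
this subsemigroup is $S$. So $S$ is irreducible, and the $x_{ij}$ have a
common type $f$ by Lemma \ref{lem:hom}. The monoid $M:=fSf$ is irreducible;
let $H$ be its unit group.

\medskip\noindent
{\bf Step 2:} we compare the distances of the $x_{ij}$ to
$I:=S\setminus U_f$.

Let $\cI$ be the ideal sheaf of $I$. For $x\in S(V)\cap U_f(K)$, let
$\delta(x)$ be the valuation of a generator of the ideal of $V$ defined by
$\cI$ at $x$. Put $\delta_{ij}:=\delta(x_{ij})$. Then $\delta_{ij}>0$ by
Lemma \ref{lem:type} (ii). The multiplication sends
$(I\times S)\cup(S\times I)$ to $I$, and the ideal sheaf of this union is
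$\cI\boxtimes\cI$. Hence $\delta_{il}\ge\delta_{ij}+\delta_{jl}$.

Write $\delta\ll\delta'$ if $m\delta<\delta'$ for all positive integers $m$.
We claim that $\delta_{01}\ll\delta_{23}$ or $\delta_{23}\ll\delta_{01}$.
Otherwise, by homogeneity, there exists $m$ such that
$\delta_{hi}\le m\delta_{jl}$ and $\delta_{jl}\le m\delta_{hi}$ whenever
$h<i<j<l$. Cutting $[0,1]$ into $m^2+1$ intervals, we get
$(m^2+1)\delta_{23}\le m\delta_{01}\le m^2\delta_{23}$, which is absurd.

Passing to the opposite semigroup and reversing the indices if needed, we
may thus assume that
\begin{equation}\label{eq:scale}
\delta_{hi}\ll\delta_{jl}\qquad(h<i<j<l).
\end{equation}

\medskip\noindent
{\bf Step 3:} we reduce modulo a suitable prime ideal.

Let $\fq$ be the radical of the ideal of $V$ generated by an element of
valuation $\delta_{01}$. Let $\kappa$ be its residue field; in the rest of
the proof, bars denote reduction modulo $\fq$. By (\ref{eq:scale}), we have
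$x_{-2,-1}\in U_f(V_\fq)$, while $\bar x_{jl}\in I(V/\fq)$ for $1<j<l$.
Applying the induction hypothesis to $I$, we find $1<j<l$ and $f'\in E(I)$
such that $\bar x_{jl}$ is $f'$-split over $V/\fq$. Put $w:=x_{-2,l}$. Then
\[
\bar w=af'b\qquad\text{with } a,b\in S(V/\fq).
\]

We claim that $\bar w$ has type $f'$. Define $\delta'$ like $\delta$, using
$U_{f'}$ instead of $U_f$. Since $x_{jl}\in U_{f'}(V_\fq)$, we have
$\delta'(x_{jl})\ll\delta_{01}$. This is a conjunction of first-order
statements. Applying homogeneity to the indices $0<1<j<l$ and $-4<-3<-2<l$,
we obtain $\delta'(w)\ll\delta_{-4,-3}\ll\delta_{01}$. So
$w\in U_{f'}(V_\fq)$, which proves the claim.

As $w$ has type $f$, it follows that $f'\in S(K)fS(K)$. Hence $f'=cfd$ for
some $k$-points $c,d$. The element $f'':=fdf'cf$ is an idempotent of $M$,
and $f'=cf''d$. Replacing $f'$ with $f''$, we may assume that $f'\in M$.

\medskip\noindent
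{\bf Step 4:} we show that $w$ is $f$-split.

Apply Lemma \ref{lem:type} (ii) to the left factor $x_{-2,-1}$ of $w$, over
$V_\fq$. This gives $w=pq$ and $p'p=f$, where $p\in Sf(V_\fq)$ and
$q,p'\in fS(V_\fq)$. By Lemma \ref{lem:type} (i), we have $f'=f'bc=c'af'$
for some $c,c'\in S(\kappa)$. Let $u:=\bar qcf'\in M(\kappa)f'$. Then
\[
\bar pu=\bar wcf'=af',\qquad
\bar q=\bar p'\bar w=\bar p'\bar pub=ub,\qquad
f'=(fc'\bar p)u.
\]
Thus $M(\kappa)u=M(\kappa)f'$. The $H_\kappa$-orbits of $u$ and $f'$ are
both dense in this variety, and hence $u=g_0f'$ for some $g_0\in H(\kappa)$.

By (S3), there is a homomorphism $\lambda:\bA^1\to M$ with $\lambda(1)=f$
and $\lambda(0)=f'$. The curve $t\mapsto\bar pg_0\lambda(t)$ takes the value
$af'\in S(V/\fq)$ at $0$. By (V2), we have $\bar pg_0\lambda(t)\in S(V/\fq)$
for some $t\in\kappa^*$. Lift $g_0\lambda(t)$ to $g\in H(V_\fq)$. Then
\[
\bar g^{-1}\bar q=\lambda(t)^{-1}f'b=f'b\in S(V/\fq).
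\]
So $pg$ and $g^{-1}q$ lie in $S(V)$ by (V1), and $w=(pg)f(g^{-1}q)$ is
$f$-split. This contradicts Step 1.
\end{proof}

\begin{remark}\label{rem:full}
Call a finite set $F\subseteq E(S)$ \emph{full} if $E(S)\subseteq SFS$. The
set in Theorem \ref{thm:fact} is full, and (\ref{eq:fact}) then holds for
every full set and all large $n$. If $S$ is irreducible, then so is
$\overline{\mu_n(S^n)}=\bigcup_{f\in F}\overline{SfS}$. This set therefore
equals some $\overline{SfS}$, and then $\{f\}$ is full.
\end{remark}

\section{Connected algebraic semigroups}
\label{sec:conn}

\subsection{Construction of morphisms}

In this subsection, we deduce from Theorem \ref{thm:fact} a criterion for a
homomorphism to be a nil-isomorphism. We need three general lemmas.

\begin{lemma}\label{lem:slice}
Let $T,Z$ be varieties, and $\cF'\subseteq\cF$ quasicoherent sheaves on $Z$.
A local section of $\pr^*\cF$ on $T\times Z$ lies in $\pr^*\cF'$ if its
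restriction to each slice $\{t\}\times Z$ lies in $\cF'$.
\end{lemma}

\begin{proof}
We may assume that $\cF'=0$ and that $\cF$ is coherent. If the section is
nonzero at $(t,z)$, then by Krull's theorem, so is its image in
$\cO_{T,t}\otimes_k\cF/\mathfrak m_z^r\cF$ for some $r$. But this image is a
vector-valued function vanishing at all points near $t$.
\end{proof}

\begin{lemma}\label{lem:graph}
Let $u:W\to T$ and $v:W\to Z$ be morphisms of varieties. Assume that for
every valuation ring $V$ with residue field $k$, and every $w\in W(K)$ such
that $u(w)\in T(V)$, we have $v(w)\in Z(V)$. Assume also that
$\overline{v(w)}$ depends only on $\overline{u(w)}$, and not on $V$ or $w$.
Then the closure $\hat T$ of the image of $W$ in $T\times Z$ is finite and
injective over $T$.
\end{lemma}

\begin{proof}
Embed $Z$ as an open subset of a complete variety $Z'$, and form the closure
in $T\times Z'$. Every point of this closure is the reduction of
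$(u(w),v(w))$ for some $V$ and $w$ as in the statement. So the closure is
contained in $T\times Z$, and it is proper and injective over $T$.
\end{proof}

\begin{lemma}\label{lem:desc}
Let $T=T_1\times\dots\times T_r$ and $Z$ be varieties, and let
$g:T(k)\to Z(k)$ be a map which is a morphism in each variable separately.
Assume that $g\circ u$ is a morphism, for some morphism of varieties
$u:W\to T$ which is surjective on $V$-points for all $V$. Then $g$ is a
morphism.
\end{lemma}

\begin{proof}
Put $v:=g\circ u$. If $w\in W(K)$ and $u(w)\in T(V)$, choose $w'\in W(V)$
with $u(w')=u(w)$. Then $v(w)=v(w')$, since the two pull-backs of $v$ to
$(W\times_TW)_{\rm red}$ agree. By Lemma \ref{lem:graph}, the graph of $g$ is
thus a variety $\hat T$, finite and bijective over $T$. In particular, $g$
is continuous.

Let $T_i'\to T_i$ be the normalization, composed in positive characteristic
with a large power of the Frobenius morphism. Then $\prod T_i'\to T$ factors
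through $\hat T$. Let $\cA_i\supseteq\cO_{T_i}$ be the direct image of
$\cO_{T_i'}$. For any local function $h$ on $Z$, we may view $h\circ g$ as a
local section of $\cA_1\boxtimes\dots\boxtimes\cA_r$. By Lemma
\ref{lem:slice}, it lies in the subsheaf obtained by replacing $\cA_i$ with
$\cO_{T_i}$, for each $i$. The intersection of these subsheaves is $\cO_T$.
\end{proof}

Given a homomorphism $\varphi:S\to L$, we often omit $\varphi$ in products
computed in $L$. For instance, $fLf'$ stands for $\varphi(f)L\varphi(f')$.

\begin{proposition}\label{prop:nil}
Let $\varphi:S\to L$ be a homomorphism of algebraic semigroups, and
$F\subseteq E(S)$ a full set such that $\varphi(F)$ is full in $L$.
\begin{enumerate}
\item[{\rm (i)}] Assume that $\varphi$ induces isomorphisms $fSf'\to fLf'$
for all $f,f'\in F$. Then for some $n$, there is a morphism
$\theta:S^n\times L\times S^n\to S$ such that
$\theta(a,\varphi(s),b)=\mu_n(a)\,s\,\mu_n(b)$.
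\item[{\rm (ii)}] Assume that $\varphi$ induces isomorphisms $Sf\to Lf$ and
$fS\to fL$ for all $f\in F$. Then $\varphi$ is a nil-isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $r$ such that (\ref{eq:fact}) holds for products of length $r$ in $S$
and in $L$, and put $n:=2r$.

(i) Let $a_1,a_2$ be the products of the two halves of $a\in S^n$, and
$a_3,a_4$ those of $b\in S^n$. Choose factorizations $a_i=p_iq_i$ as in
(\ref{eq:fact}). For $s\in L$, put
\begin{equation}\label{eq:theta}
\theta(a,s,b):=p_1\,\varphi^{-1}(q_1a_2\,s\,a_3p_4)\,q_4
=a_1p_2\,\varphi^{-1}(q_2\,s\,p_3)\,q_3a_4 ,
\end{equation}
where $\varphi^{-1}$ denotes the inverse of the relevant isomorphism. The two
expressions agree, since $\varphi$ sends
$q_1p_2\varphi^{-1}(q_2sp_3)q_3p_4$ to $q_1a_2sa_3p_4$.

The first expression does not involve the factorizations of $a_2,a_3$, and
the second does not involve those of $a_1,a_4$. Hence $\theta$ is well
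defined, and is a morphism in each variable separately. It becomes a
morphism on the variety of triples $(a,s,b)$ equipped with four
factorizations. By Theorem \ref{thm:fact}, this variety surjects on
$S^n\times L\times S^n$ at the level of $V$-points. So Lemma \ref{lem:desc}
applies.

(ii) Let $s_1=p_1q_1$ and $s_2=p_2q_2$ be factorizations of the products of
the two halves of $y\in L^n$. Put
\[
m(y):=\varphi^{-1}(p_1)\,\varphi^{-1}(q_1s_2)
=\varphi^{-1}(s_1p_2)\,\varphi^{-1}(q_2).
\]
Both expressions equal
$\varphi^{-1}(p_1)\varphi^{-1}(q_1p_2)\varphi^{-1}(q_2)$. As above, $m$ is a
well-defined morphism, and clearly $\varphi\circ m=\mu_n$. If $y$ is the
image of $x\in S^n$, we may take factorizations coming from $S$; then
$m(y)=\mu_n(x)$.
\end{proof}

\subsection{The homomorphism to an abelian variety}

From now on, $S$ is connected. We fix a minimal idempotent $e$ and use the
notation $X,G,Y$ of (S2). Every connected algebraic group $H$ has a largest
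connected affine subgroup $H_\aff$, and $H/H_\aff$ is an abelian variety.
Also, $H=H_\aff H_\ant$, where $H_\ant$ is a connected central subgroup
which is anti-affine, that is, $\cO(H_\ant)=k$ (see \cite[\S 3.3]{Brion}).
The group $G=eSe$ is connected. We put
\[
A:=G/G_\aff,\qquad \alpha:S\longrightarrow A,\quad s\longmapsto ese\,G_\aff .
\]

We shall use a theorem of Drinfeld: for any $\bG_m$-action on a variety, the
attractor is affine over the fixed locus \cite[Thm.~1.4.2]{Drinfeld}. When
the action extends to the monoid $(\bA^1,\times)$, the attractor is the
whole variety. Hence:
\begin{equation}\label{eq:dr}
\text{if the monoid $\bA^1$ acts on a variety, then the map
$z\mapsto0\cdot z$ is affine.}
\end{equation}

\begin{lemma}\label{lem:alpha}
The map $\alpha$ is a homomorphism, and its restriction to $fSf'$ is affine
for all $f,f'\in E(S)$. If $X$ and $Y$ are affine, then so are its
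restrictions to $Sf$ and $fS$.
\end{lemma}

\begin{proof}
A morphism $h$ from a product of two irreducible varieties to an abelian
variety satisfies $h(x,y)+h(x',y')=h(x,y')+h(x',y)$; see
\cite[Chap.~II, \S 1]{Lang}. Using chains of irreducible components, this
extends to connected varieties. Taking $h(x,y)=\alpha(xy)$ and $x'=y'=e$
yields the first assertion.

If $f$ is not minimal, then the neutral component of $fSf$ is not a group;
otherwise it would be open and closed in the connected variety $fSf$. By
(S1) and (S3), there is a homomorphism $\lambda:\bA^1\to fSf$ such that
$\lambda(1)=f$ and $f_1:=\lambda(0)\ne f$. The map $Sf\to Sf_1$,
$s\mapsto sf_1$ is affine by (\ref{eq:dr}), and commutes with $\alpha$.

Iterating, we obtain a minimal idempotent $e'$ such that the multiplications
by $e'$ are affine maps $Sf\to Se'$ and $fS\to e'S$. Likewise, $fSf'$ is
affine over $e'Se''$ for some minimal $e''$. The remaining assertions now
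follow from (S2), since $G\to A$ is affine.
\end{proof}

Let an algebraic monoid $\Sigma$ act on a variety $Z$ via $\sigma$. An
\emph{equivariant sheaf} is a quasicoherent sheaf $\cF$ on $Z$ with a map
$c:\sigma^*\cF\to\pr^*\cF$, such that the induced maps
$h\mapsto h\cdot s:=c(s)(s^*h)$ on local sections define a right action of
$\Sigma$. We do not require $c$ to be invertible. By Lemma \ref{lem:slice},
a quasicoherent subsheaf which is stable under all these maps is again
equivariant.

\begin{lemma}\label{lem:union}
Every equivariant sheaf is the union of its stable coherent subsheaves.
\end{lemma}

\begin{proof}
For a coherent subsheaf $\cG\subseteq\cF$, let $\cG^o$ be the preimage of
$\sigma_*\pr^*\cG$ under $\cF\to\sigma_*\pr^*\cF$. By Lemma \ref{lem:slice},
its local sections are those $h$ such that all $h\cdot s$ lie in $\cG$. So
$\cG^o$ is stable and contained in $\cG$. The union of the $\cG^o$ is $\cF$,
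since $\sigma_*\pr^*$ commutes with filtered unions.
\end{proof}

\subsection{Structure of connected algebraic semigroups}

We may now state and prove our version of Chevalley's theorem.

\begin{theorem}\label{thm:main}
Let $S$ be a connected algebraic semigroup. Then $\alpha$ factors as a
composition of homomorphisms of algebraic semigroups
\[
S\stackrel{\varphi}{\longrightarrow}L\stackrel{\beta}{\longrightarrow}A
\]
with the following properties.
\begin{enumerate}
\item[{\rm (i)}] $\beta$ is affine, and $\varphi$ induces an isomorphism
$fSf'\to fLf'$ for all $f,f'\in E(S)$.
\item[{\rm (ii)}] For some $n$, there is a morphism
$\theta:S^n\times L\times S^n\to S$ such that
\[
a_1\cdots a_n\,s\,b_1\cdots b_n=\theta(a,\varphi(s),b)
\qquad(a,b\in S^n,\ s\in S).
\]
\item[{\rm (iii)}] $\varphi$ is a nil-isomorphism if and only if $X$ and $Y$
are affine.
\item[{\rm (iv)}] If $S$ is irreducible, then so is $L$. Moreover,
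$L\cong\Gamma\times^CN$, where $\Gamma$ is an anti-affine group, $C$ an
affine subgroup scheme such that $\Gamma/C=A$, and $N$ an affine semigroup
scheme. The law of $L$ is induced from that of the direct product
$\Gamma\times N$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $S$ is reducible, we choose any full set $F$ and let $\Gamma$ be the
trivial group. If $S$ is irreducible, we choose a full set $F=\{f\}$ and put
$M:=fSf$, $H:=G_f$ and $\Gamma:=H_\ant$. Then $\Gamma$ is central in $M$.
Since $M$ contains $e_0Se_0$ for a minimal idempotent $e_0$, we have
$\alpha(M)=A$, and hence $\alpha(\Gamma)=\alpha(H)=A$. The kernel $C$ of
$\alpha|_\Gamma$ is a quasi-affine group scheme by Lemma \ref{lem:alpha},
and hence is affine.

Consider the semigroup $S':=\Gamma\times S$ and the homomorphism
$\alpha':S'\to A$, $(\gamma,x)\mapsto\alpha(\gamma)+\alpha(x)$. Let $S^+$ be
obtained from $S$ by adjoining a neutral element. The monoid
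$\Gamma\times S^+\times(S^+)^{\rm op}$ acts on $S'$ by multiplication, and on
$A$ by translations. So $\cR:=\alpha'_*\cO_{S'}$ is an equivariant sheaf of
algebras. If $S$ is reducible, put $\cR_0:=\cR$. If $S$ is irreducible, let
$\cR_0\subseteq\cR$ consist of the local sections $h$ such that
\begin{equation}\label{eq:bal}
h(\gamma\gamma',xfy)=h(\gamma',x\gamma y)
\qquad(\gamma,\gamma'\in\Gamma,\ x,y\in S^+).
\end{equation}
This is a stable quasicoherent subalgebra.

Let $Z$ run over the varieties $fSf'$, where $f,f'\in F$, and also over $Sf$
and $fS$ when $X$ and $Y$ are affine. Each $Z$ is affine over $A$ by Lemma
\ref{lem:alpha}. Also, there is a retraction $r_Z:S'\to Z$ over $A$, which
sends $(\gamma,x)$ to $\gamma fxf'$, $xf\gamma$ or $\gamma fx$ respectively
($\gamma$ is omitted when $S$ is reducible). The pull-back under $r_Z$ sends
$\alpha_*\cO_Z$ to $\cR_0$; in the irreducible case, this holds because
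$\Gamma$ is central in $M$.

By Lemma \ref{lem:union}, all these pull-backs are contained in a stable
subalgebra $\cB\subseteq\cR_0$ of finite type over $\cO_A$. Let
$L:=\Spec_A\cB$, with structure map $\beta$, and let $\Phi:S'\to L$ be the
natural dominant morphism. For a local section $h$ of $\cB$, the function
$(s,s')\mapsto h(ss')$ is a local section of $\cR\boxtimes\cR$. By stability
and Lemma \ref{lem:slice}, it lies in
\[
(\cB\boxtimes\cR)\cap(\cR\boxtimes\cB)=\cB\boxtimes\cB.
\]
So $L$ is an algebraic semigroup, and $\Phi,\beta$ are homomorphisms. We put
$\varphi(x):=\Phi(1_\Gamma,x)$.

(i) Since $r_Z$ factors through $\Phi$, the restriction $\varphi|_Z$ is a
closed immersion. In the irreducible case, (\ref{eq:bal}) gives
$\Phi(\gamma,xf)=\varphi(x\gamma)$ and $\Phi(\gamma,fx)=\varphi(\gamma x)$.
So in both cases, $\varphi(Z)$ is dense in $fLf'$, $Lf$ or $fL$ respectively,
and hence equal to it. This proves (i) for $f,f'\in F$.

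Two arbitrary idempotents may be written as $\varepsilon=cfd$ and
$\varepsilon'=c'f'd'$, with $f,f'\in F$. The maps $s\mapsto fdsc'f'$ and
$t\mapsto\varepsilon ctd'\varepsilon'$ realize $\varepsilon S\varepsilon'$ as
a retract of $fSf'$, and likewise for $L$. A retract of an isomorphism is an
isomorphism, whence (i).

(ii) For large $n$, we have $\mu_n(S^n)\subseteq SFS$. As $\Phi$ is dominant,
$\mu_n(L^n)$ is contained in the closure of $L\varphi(F)L$. So $\varphi(F)$
is full, and Proposition \ref{prop:nil} (i) applies.

(iii) If $X$ and $Y$ are affine, then Proposition \ref{prop:nil} (ii)
applies. Conversely, let $\varphi$ be a nil-isomorphism. Then
$x=m(\varphi(x),\varphi(e),\dots,\varphi(e))$ for all $x\in Se$. Hence
$\varphi$ restricts to a closed immersion on $Se$, and likewise on $eS$. It
sends $X$ and $Y$ to the affine scheme $\beta^{-1}(0)$, so they are affine.

(iv) $L$ is irreducible, as $\Phi$ is dominant. The action of $\Gamma$ on $S'$
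descends to $L$, and satisfies $(\gamma s)s'=s(\gamma s')=\gamma(ss')$. The
morphism $\beta:L\to\Gamma/C$ is equivariant. This yields the assertion with
$N:=\beta^{-1}(0)$.
\end{proof}

For an irreducible monoid, we may take $f=1$. Then $\varphi$ is an
isomorphism, and (iv) is the induced structure obtained in \cite{Brion}.
(This is not a new proof in that case, since (S3) depends on it.) The
condition in (iii) also holds whenever the kernel is a group, for example
when $S$ is commutative. In another direction, we obtain:

\begin{corollary}\label{cor:lin}
A connected algebraic semigroup admits a nil-isomorphism to a linear
algebraic semigroup if and only if its kernel is affine. This holds in
particular if it has a zero.
\end{corollary}

\begin{proof}
If the kernel is affine, then $X,Y$ are affine and $A=0$. So $L$ is affine,
and hence linear by \cite[Cor.~3.16]{Putcha}. Conversely, a nil-isomorphism
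restricts to closed immersions on $X$, $G$ and $Y$, as seen in the proof of
(iii).
\end{proof}

\begin{example}
(i) One cannot require $\varphi$ to be injective, even on long products.
Choose a surjective morphism $h:\bA^1\to\bP^1$, such as
$z\mapsto[z^2+1:z]$. Equip $S:=\bA^3\times\bP^1$ with the associative law
\[
(a,v,w,\xi)(a',v',w',\xi'):=(aa',\,va',\,aw',\,h(vw')).
\]
Then $S$ is smooth and irreducible, with zero $(0,0,0,h(0))$. For all
$n\ge2$, we have
\[
(0,z,0,\xi)\,(1,0,0,\xi)^{n-2}\,(0,0,1,\xi)=(0,0,0,h(z)).
\]
So the image of $\mu_n$ contains a projective line, although $\mu_n$ factors
through an affine variety for large $n$.

(ii) Assertion (iv) does not extend to reducible semigroups. Let $A\ne0$ be
an abelian variety, and let $S$ be the submonoid
$(\bA^1\times\{0\})\cup(\{0\}\times A)$ of $(\bA^1,\times)\times A$. If (iv)
held, then $\Gamma$ would act on $\varphi(1)L\varphi(1)\cong S$, and all
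fibers of $\alpha$ would be isomorphic. They are not.
\end{example}

\section{Irreducible algebraic semigroups}
\label{sec:irr}

Theorem \ref{thm:main} says nothing about the outer factors of a product
when $X$ or $Y$ is not affine. In this section, we treat these factors when
$S$ is irreducible. Define
\[
\pi_\nu:S^\nu\longrightarrow X\times A^\nu\times Y,\qquad
(x_1,\dots,x_\nu)\longmapsto
\bigl(s(ese)^{-1},\,\alpha(x_1),\dots,\alpha(x_\nu),\,(ese)^{-1}s\bigr),
\]
where $s:=x_1\cdots x_\nu$.

\begin{theorem}\label{thm:irr}
Let $S$ be an irreducible algebraic semigroup. For some $\nu$, there exist a
variety $T$, affine over $X\times A^\nu\times Y$, and morphisms
$S^\nu\to T\to S$ with composition $\mu_\nu$, the first of which lifts
$\pi_\nu$.
\end{theorem}

We keep the notation $f,M,H,\Gamma,C,L,\theta$ of the proof of Theorem
\ref{thm:main}, and identify $M$ with $fLf$. We choose a minimal idempotent
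$e_0\in M$ and a homomorphism of monoids $\lambda:\bA^1\to M$ such that
$\lambda(0)=e_0$. Finally, we put
\[
B:=Le_0,\qquad Z:=fB=Me_0=He_0 .
\]
The monoid $\Sigma:=\Gamma\sqcup L$ acts on $B$ by left multiplication. The
restrictions of $\beta$ to $B$ and $Z$ are still denoted by $\beta$.

\subsection{Equivariant sheaves}

The variety $B$ may have arbitrary singularities. In this subsection, we show
that its equivariant sheaves nevertheless behave like locally free sheaves
with respect to long products.

\begin{lemma}\label{lem:split}
Let $\cE\ne0$ be an $H$-equivariant coherent sheaf on $Z$. Then the natural
map $\beta^*\beta_*\cE\to\cE$ is injective on some nonzero $H$-stable
coherent subsheaf.
\end{lemma}

\begin{proof}
Let $H_0\subseteq H$ be the isotropy subgroup scheme of $e_0\in Z$, and $R$
the unipotent radical of $H_\aff$. We first check that $H_\aff(k)$
normalizes $RH_0$ (compare with the results on minimal idempotents in
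\cite[Chap.~6]{Putcha}).

By (S2), the quotient of $Z$ by the group $e_0Me_0$ acting on the right is
$X_0:=\{z\in Z\mid e_0z=e_0\}$. This variety is closed in $\beta^{-1}(0)$,
and hence is affine. The group $\Gamma$ acts trivially on $X_0$, so $H_\aff$
acts transitively. Let $J\subseteq H_\aff$ be the reduced isotropy group of
$e_0\in X_0$. Then $J(k)$ normalizes $H_0$, since all points of $e_0Me_0$
have isotropy subgroup scheme $H_0$. So it suffices to show that
$H_\aff=RJ$.

If $h\in H_\aff$ and $\lambda(t)^{-1}h\lambda(t)$ has a limit $h_0\in H_\aff$
as $t\to0$, then $he_0=e_0h_0$ and hence $h\in J$. Thus $RJ$ is a parabolic
subgroup (see \cite[\S 15.1]{Springer}). The points of the flag variety
$H_\aff/RJ$ correspond to the $R$-orbits in $X_0$, and these are closed
\cite[Prop.~2.4.14]{Springer}. An $R$-orbit which is stable under
$\lambda(\bG_m)$ therefore contains $e_0=\lim_{t\to0}\lambda(t)z$. So
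$\lambda(\bG_m)$ has a unique fixed point in the flag variety, which must
then be a point.

Next, equivariant sheaves on $Z=H/H_0$ correspond to $H_0$-modules, by taking
the fiber at $e_0$. Let $H_1:=H_\aff C$ be the kernel of $\alpha|_H$. As
$\beta$ is affine, the map of the statement corresponds to the evaluation at
$e_0$ on the $H_1$-module of sections of $\cE$ over $H_1/H_0$. Choose a
simple submodule $W$ of this nonzero module. The evaluation is nonzero on
$W$, by homogeneity.

The central subgroup scheme $C$ acts on $W$ by a character. Hence $W$ is a
simple $H_\aff$-module, and $R$ acts trivially on it. The socle of $W$ under
$RH_0$ is stable under $H_\aff(k)$, and hence equals $W$. So $W$ is a
semisimple $H_0$-module, and the evaluation is injective on one of its
simple summands.
\end{proof}

For a sheaf $\cF$ on $B$ and a morphism $w$ to $B$, we write $\cF(w)$ for the
pull-back; we use the same notation on other varieties. For $y\in L^r$, we
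write $yw$ for $y_1\cdots y_rw$. A $\Sigma$-equivariant sheaf $\cF$ then comes
with maps
\[
c_r:\cF(yw)\longrightarrow\cF(w)\qquad\text{on } L^r\times B .
\]

\begin{proposition}\label{prop:free}
Let $\cF$ be a $\Sigma$-equivariant coherent sheaf on $B$. For all large $r$,
and over every affine open subset of $L^r\times B$, the map $c_r$ factors
through a free sheaf of finite rank.
\end{proposition}

\begin{proof}
It suffices to find such factorizations locally. Indeed, on an affine
variety, a map of coherent sheaves lifts along a given surjection from a
free sheaf as soon as it does so locally.

For any equivariant sheaf $\cG$ on $B$, let $\cG_f$ be the image of the
idempotent endomorphism $c(f)$ of $\cG|_Z$. This is an $M$-equivariant sheaf
on $Z$. Since $\beta$ is affine and $h\cdot f$ depends only on $h|_Z$, the
restriction to $Z$ identifies $(\beta_*\cG)\cdot f$ with $\beta_*(\cG_f)$.
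Thus the functor $\cG\mapsto\cG_f$ is exact, and commutes with
$\beta^*\beta_*$. If $\cG_f=0$, then every point of $LfL$ acts as zero on
$\cG$. In that case, $c_r=0$ for large $r$, by Theorem \ref{thm:fact} and
Lemma \ref{lem:slice}.

We now argue by induction on the rank of the locally free sheaf $\cF_f$,
which we may assume nonzero. Let $\cE'\subseteq(\beta^*\beta_*\cF)_f$ be given
by Lemma \ref{lem:split}. It is $M$-stable, since $H$ is dense in $M$. Let
$\cF''\subseteq\beta^*\beta_*\cF$ be generated by the $h\cdot s$, where
$s\in\Sigma$ and $h=h\cdot f$ is a local section of $\beta_*\cE'$. Then
$\cF''$ is stable, and coherent by Lemma \ref{lem:union}. Moreover,
$\cF''_f=\cE'$, since $(h\cdot s)\cdot f=h\cdot(fsf)$.

Let $\cF'$ be the image of $\cF''\to\cF$, and $\cK$ the kernel. Then
$\cK_f=0$, and $(\cF/\cF')_f$ has smaller rank than $\cF_f$. Choose $r$ such
that $c_r$ vanishes for $\cK$, and factors locally through a free sheaf for
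$\cF/\cF'$. We draw two consequences.

First, the map $c_r$ for $\cF$ is locally the sum of a map factoring through a
free sheaf and a map with values in $\cF'(w)$.

Second, the map $\cF'(yw)\to\cF(w)$ factors through $\cF''(w)$, and hence
through $(\beta^*\beta_*\cF)(w)$. The latter sheaf is flat, because
$\beta_*\cF$ is $\Gamma$-equivariant on $A=\Gamma/C$. So this map factors
locally through a free sheaf of finite rank, by Lazard's theorem.

As $c_{2r}$ is the composition $\cF(yy'w)\to\cF(y'w)\to\cF(w)$, it factors
locally through a free sheaf. The same then holds for all longer products.
\end{proof}

\subsection{Factorization of the multiplication}

For $a,b\in S^n$, $\tau\in Lf$ and $\tau'\in fL$, put
\[
\ell_a(\tau):=\theta(a,\tau,(f,\dots,f))\in Sf,\qquad
\rho_b(\tau'):=\theta((f,\dots,f),\tau',b)\in fS .
\]
By (\ref{eq:theta}), we have for all $m\in M$:
\begin{equation}\label{eq:lr}
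\ell_a(\tau m)=\ell_a(\tau)m,\qquad \rho_b(m\tau')=m\rho_b(\tau'),\qquad
\theta(a,\tau\tau',b)=\ell_a(\tau)\rho_b(\tau').
\end{equation}

\begin{lemma}\label{lem:jet}
For all large $r$ and every affine open subset $\Omega\subseteq L^r\times B$,
there exist a variety $T_\Omega$, affine over $Se_0$, and a morphism
$j:S^n\times\Omega\to T_\Omega$ lifting $(a,y,w)\mapsto\ell_a(yw)$, with the
following property.

Let $V$ have residue field $k$. Let $a\in S^n(K)$, $(y,w)\in\Omega(V)$ and
$\tau\in Lf(V)$ satisfy $j(a,y,w)\in T_\Omega(V)$ and $\tau e_0=w$. Then
$\ell_a(y\tau)\in S(V)$, and its reduction depends only on those of
$j(a,y,w)$, $y$ and $\tau$.
\end{lemma}

\begin{proof}
The monoid $\bA^1$ acts on $Sf$ and $Lf$ by right multiplication via
$\lambda$. By (\ref{eq:dr}), $Sf$ is the spectrum of a graded algebra over
$Se_0$, with part of degree $0$ being $\cO_{Se_0}$. For some $D$, this algebra
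is generated by the sum $\cG$ of its parts of degrees $1,\dots,D$. So $Sf$
is closed in $\Spec\Sym\cG$, the scheme of pairs $(z,\cG(z)\to\cO)$ where
$z\in Se_0$.

Let $\cF$ be the sum of the parts of degrees $1,\dots,D$ of the analogous
algebra of $Lf$ over $B$. It is a $\Sigma$-equivariant coherent sheaf. Every
point $\tau$ of $Lf$ defines a linear form on $\cF(\tau e_0)$. By
(\ref{eq:lr}), $\ell$ induces a map $\cG(\ell_a(w))\to\cF(w)$ on
$S^n\times B$.

By Proposition \ref{prop:free}, $c_r$ factors over $\Omega$ as
$\cF(yw)\to\cO^d\to\cF(w)$. Let $T_\Omega$ be the reduced scheme of
$\Spec\Sym(\cG^{\oplus d})$, which parameterizes the pairs
$(z,\cG(z)\to\cO^d)$. Define $j(a,y,w)$ by the composition
\[
\cG(\ell_a(yw))\longrightarrow\cF(yw)\longrightarrow\cO^d .
\]
If $\tau e_0=w$, then the point $\ell_a(y\tau)$ of $\Spec\Sym\cG$ is obtained
by composing $j(a,y,w)$ with $\cO^d\to\cF(w)$ and with the linear form
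defined by $\tau$. This operation is a morphism in $(j(a,y,w),y,\tau)$, which
implies the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:irr}]
Choose $r$ such that Lemma \ref{lem:jet} and its analogue for $\rho_b$ hold,
and such that (\ref{eq:fact}) holds in $L$ for products of length $r$. Put
$\nu:=2n+4r$, and cut $x\in S^\nu$ into six blocks of lengths $n,r,r,r,r,n$.
We denote by $a,b\in S^n$ the first and last blocks, by $y,y'\in L^r$ the
images of the second and fifth ones, and by $s_1,s_2\in L$ the images of the
products of the third and fourth ones. Then
\[
s:=\mu_\nu(x)=\theta(a,\,ys_1s_2y',\,b).
\]
Put $w_0:=y'\varphi(\mu_n(b)ee_0)\in B$ and $w:=s_1s_2w_0$, so that
$\ell_a(yw)=see_0$.

The pair $(y,w)$ is the image of $(\varphi(x_i))_i$ under a morphism
$L^\nu\to L^r\times B$, which lies over a morphism $A^\nu\to A^{r+1}$. So
$A^\nu$ is covered by open subsets $A'$ whose preimage
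$\Lambda\subseteq L^\nu$ is sent to an affine open subset $\Omega$, and
likewise for the symmetric construction on the right. Fix such an $A'$, and
let $W$ be its preimage in $S^\nu$. Lemma \ref{lem:jet} and its analogue
yield a morphism
\[
u=(j,\varphi^\nu,j'):W\longrightarrow T_\Omega\times\Lambda\times T'_{\Omega'} .
\]
The target is affine over $Se_0\times A'\times e_0S$, and hence over
$(X\times A)\times A'\times(A\times Y)$. On the image of $u$, both additional
coordinates in $A$ equal $\sum\alpha(x_i)$, and the other coordinates are
those of $\pi_\nu$. So the closure of $u(W)$ is affine over
$X\times A'\times Y$.

We now check the assumptions of Lemma \ref{lem:graph} for $u$ and $\mu_\nu$.
Let $V$ have residue field $k$, and let $x\in W(K)$ be such that $u(x)$ is a
$V$-point. By Theorem \ref{thm:fact}, we have $s_i=p_iq_i$ with
$p_i\in Lf(V)$ and $q_i\in fL(V)$. Put $P:=\ell_a(yp_1)$ and
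$Q:=\rho_b(q_2y')$. Then (\ref{eq:lr}) gives
\[
s=P\,(q_1p_2)\,Q,\qquad q_1p_2\in M(V).
\]
The point $q_1s_2w_0$ lies in $Z(V)$. By (V3), it equals $h_1e_0$ for some
$h_1\in H(V)$; then $p_1h_1e_0=w$. So $Ph_1=\ell_a(yp_1h_1)$ lies in $S(V)$ by
Lemma \ref{lem:jet}. Thus $P\in S(V)$. Likewise $Q\in S(V)$, and hence
$s\in S(V)$.

Next, let $\bar s_2=pq$ be any factorization with $p\in Lf$ and $q\in fL$. We
claim that $\bar P(\bar q_1p)$ depends only on $\overline{u(x)}$ and on
$(p,q)$. Write $q\bar w_0=he_0$ with $h\in H$, and put
$m:=\bar h_1^{-1}\bar q_1ph$. This is a $k$-point of $M$ such that
$me_0=e_0$. So $\tau:=p_1h_1m$ satisfies $\tau e_0=w$ and
$\bar\tau=\bar s_1ph$. The reduction of $\ell_a(y\tau)=Ph_1m$ is
$\bar P(\bar q_1p)h$, and the claim follows from Lemma \ref{lem:jet}. The
symmetric claim holds for $Q$.

Now consider a second valuation ring and a second point $x^*$ such that
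$\overline{u(x^*)}=\overline{u(x)}$, and mark the corresponding objects with a
star. The two claims yield
\[
\bar s=\bar P\,(\bar q_1\bar p_2)\,\bar Q
=\bar P^*(\bar q_1^*\bar p_2)\,\bar Q
=\bar P^*(\bar q_1^*\bar p_2^*)\,\bar Q^*=\bar s^* .
\]
So Lemma \ref{lem:graph} applies, and $\mu_\nu|_W$ factors through a variety
which is affine over $X\times A'\times Y$.

It follows that $\mu_\nu$ factors through the relative spectrum of
$(\pi_\nu)_*\cO_{S^\nu}$ over each $A'$. These factorizations are unique,
since $S$ is separated, and hence they glue. As $S$ is of finite type, the
resulting morphism factors through the spectrum $T$ of a subalgebra of finite
type.
\end{proof}

\subsection{Two counterexamples}

One might hope that for every connected $S$, some $\mu_\nu$ factors through a
variety which is affine over $X\times A\times Y$. This statement differs from
Theorem \ref{thm:irr} in two respects, and each of them makes it false.

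\begin{example}
Theorem \ref{thm:irr} fails for some connected semigroup, for all choices of
$e$ and $\nu$.

Let $M_0:=\{(c,b)\in\bA^2\mid cb=0\}$, viewed as the monoid of maps
$v\mapsto cv+b$, and let $m_1:=(0,1)$. Then $M_0$ acts on the right on
\[
P:=\{(\xi,t)\in(\bA^3\setminus\{0\})\times\bA^1\mid t\xi_3=0\},\qquad
(\xi,t)(c,b):=(\xi+(0,0,tb),\,tc).
\]
Equip $S_0:=P\times M_0$ with the law $(p,m)(p',m'):=(pm',mm')$. Since $m_1$ is
a left zero,
\[
S:=\{(p,m,p',m')\in S_0\times S_0\mid m=m_1\text{ or }m'=m_1\}
\]
is a closed connected subsemigroup. Its kernel is given by $t=c=t'=c'=0$, and
consists of left zeros. So $X$ is the kernel, while $A$ and $Y$ are points.

Let $e$ be a minimal idempotent; by symmetry, we may assume that its second
coordinate is $m_1$. Fix $p_0\in P$ with $t=0$. The points
$((\xi,t),1,p_0,m_1)$ with $\xi_3=0$ form a closed subvariety $W$ of $S$,
consisting of idempotents. The map $W\to X$, $w\mapsto we$ is the inclusion
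\[
(\bA^2\setminus\{0\})\times\bA^1\subset\bA^3\setminus\{0\}
\]
followed by a closed immersion, and hence is not affine. If $T$ existed, then
the diagonal $W\to S^\nu$ would give a morphism $W\to T$ whose composition
with $T\to S$ is the inclusion. So $W$ would be closed in $T$, and hence
affine over $X$, a contradiction.
\end{example}

\begin{example}
In characteristic $0$, one cannot replace $A^\nu$ with $A$ in Theorem
\ref{thm:irr}.

Let $N$ be the irreducible variety of $2\times2$ matrices of determinant $0$
over $k[\epsilon]$, where $\epsilon^2=0$. Each of them is divisible by
$\epsilon$, or is a product $pq$ of a column and a row. So every product in
$N$ has the form $pq$. The scalar matrix $\epsilon$ is not of that form, and
hence $N':=N\setminus\{\epsilon\}$ is a subsemigroup. The group $\bG_a$ acts
on $N'$ via multiplication by $1+c\epsilon$. Let $\Gamma$ be a nontrivial
extension of an elliptic curve $A$ by $\bG_a$; then $\Gamma$ is anti-affine.
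The semigroup $S:=\Gamma\times^{\bG_a}N'$ is irreducible, with kernel $A$.

Suppose that $\mu_\nu$ factors through a variety which is affine over $A$,
compatibly with $\alpha\circ\mu_\nu$. We may assume that $\nu\ge2$. The fiber
of $\alpha\circ\mu_\nu$ at $0$ is $\Gamma_0\times^{C_0}N'^{\,\nu}$, where
$\Gamma_0\subset\Gamma^\nu$ and $C_0\subset\bG_a^\nu$ are the kernels of the
sum maps. As $\Gamma_0$ is anti-affine, the ring of functions on this fiber
is $\cO(N'^{\,\nu})^{C_0}$.

Let $p_*$ and $q_*$ be the first unit column and row, and restrict to the
tuples $(pq_*,\,p_*q_*,\dots,p_*q_*,\,p_*q)$. It follows that the map
$(p,q)\mapsto pq\in S$ factors through the spectrum of the ring of invariants
for the $\bG_a$-action $(p,q)\mapsto((1+c\epsilon)p,(1-c\epsilon)q)$.

This linear action extends to ${\rm SL}_2$, so that every invariant is a sum
of highest weight vectors. Therefore all invariants have a limit at $t=0$
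along the curve
\[
p=tp_0+\epsilon t^{-1}p_1,\qquad q=tq_0+\epsilon t^{-1}q_1 .
\]
Choose the coefficients so that $p_0q_1+p_1q_0$ is the identity matrix. Then
$pq=t^2p_0q_0+\epsilon$ has no limit in $S$, a contradiction.
\end{example}

\begin{thebibliography}{99}

\bibitem{Brion08} M.~Brion, Local structure of algebraic monoids,
Mosc. Math. J. 8 (2008), 647--666.

\bibitem{Brion} M.~Brion, On algebraic semigroups and monoids, in:
Algebraic Monoids, Group Embeddings, and Algebraic Combinatorics,
Fields Inst. Commun. 71, Springer, 2014; arXiv:1208.0675.

\bibitem{BrionII} M.~Brion, On algebraic semigroups and monoids, II,
Semigroup Forum 88 (2014); arXiv:1303.3955.

\bibitem{BrionRenner} M.~Brion, L.~E.~Renner, Algebraic semigroups are
strongly $\pi$-regular, in: Fields Inst. Commun. 71, Springer, 2014;
arXiv:1209.2042.

\bibitem{BR} M.~Brion, A.~Rittatore, The structure of normal algebraic
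monoids, Semigroup Forum 74 (2007), 410--422.

\bibitem{Drinfeld} V.~Drinfeld, On algebraic spaces with an action of
$\bG_m$, arXiv:1308.2604.

\bibitem{Jacob} G.~Jacob, Un th\'eor\`eme de factorisation des produits
d'endomorphismes de $K^N$, J. Algebra 63 (1980), 389--412.

\bibitem{Lang} S.~Lang, Abelian Varieties, Interscience, 1959.

\bibitem{Okninski} J.~Okni\'nski, Semigroups of Matrices, World Scientific,
1998.

\bibitem{Putcha} M.~S.~Putcha, Linear Algebraic Monoids, Cambridge
University Press, 1988.

\bibitem{Quillen} D.~Quillen, Module theory over nonunital rings, notes,
1996.

\bibitem{Rittatore} A.~Rittatore, Algebraic monoids with affine unit group
are affine, Transform. Groups 12 (2007), 601--605.

\bibitem{Springer} T.~A.~Springer, Linear Algebraic Groups, second edition,
Birkh\"auser, 1998.

\end{thebibliography}

\end{document}
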